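# From Payoffs Alone to Last-Iterate Nash Convergence in General Games: A Higher-Order Reduction and Its Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can players who see only their own payoffs learn a Nash equilibrium? Almost sure convergence of their day-to-day strategies has been known since 2007 for *generic* normal-form games. For stochastic games it is known only in special classes. We give a single learning rule that converges almost surely, in the last iterate, to a stationary Nash equilibrium of *every* finite discounted stochastic game whose states are mutually reachable. The rule runs on one trajectory and uses no shared randomness. A player never sees the opponents' actions and does not know how many opponents there are. Our starting point is the average-to-last-iterate reduction of Cai, Luo, Wei and Zheng, which uses linearity to recover the feedback of strategies that are never played. We extend it to multilinear utilities, so that a global search for equilibria can run while the played strategies barely move. In every finite normal-form game we obtain two further guarantees: (1) the limit is a proper equilibrium, and (2) a variant of the rule also has no regret against arbitrary opponents. The results are asymptotic, and the convergence is very slow.

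## 1 Introduction

Nash equilibrium is often justified as the long-run outcome of learning. The justification is most convincing when it asks little of the players. A learning rule is *completely uncoupled*, or payoff-based, if a player uses only her own past actions and rewards, together with the public state when there is one.

The notion of convergence also matters. Standard no-regret learning brings the empirical distribution of play close to the set of coarse correlated equilibria, but the strategies themselves may cycle. Random-search rules keep play near a Nash equilibrium most of the time, but they may leave it infinitely often. We ask for *almost sure last-iterate convergence*: with probability one, the profile $x^t$ used in round $t$ tends to a single Nash equilibrium.

Foster and Young [FY06] gave a completely uncoupled rule that converges in probability to the set of equilibria of any two-player game. Germano and Lugosi [GL07] obtained almost sure convergence for any number of players, provided that the game is generic. Genericity excludes many familiar games. In the normal form of an extensive-form game, different profiles lead to the same leaf, and in a network game most players do not affect each other. For general-sum stochastic games, even less is known. This leaves the following question.

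> *Is there a completely uncoupled rule whose last iterate converges almost surely to a Nash equilibrium in every finite game? Is there one for stochastic games?*

**Our contribution.** We answer both parts affirmatively (Theorem 2). For normal-form games we make no assumption. For stochastic games we assume only that the states are mutually reachable.

The main obstacle is that finding an equilibrium may require a global search, whereas convergence forbids large moves. The A2L reduction of Cai, Luo, Wei and Zheng [CLWZ25] separates the strategies an algorithm examines from the strategies it plays. It requires utilities that are linear in the opponents' joint strategy, which fails in general with three or more players. We replace its first difference by a higher-order difference and obtain a reduction for all the games above (Theorem 1).

In normal-form games our limit is a proper equilibrium (Theorem 3). Players of an extensive-form game with perfect recall therefore learn a sequential equilibrium outcome without knowing the game tree. The rule can also be made no-regret (Theorem 4).

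### 1.1 Related Works

**Payoff-Based Learning in Normal-Form Games.** The closest earlier result is that of [GL07]. For non-generic games, that paper obtains approximate equilibria by perturbing the payoffs at random. Trial-and-error learning [You09] plays a pure equilibrium most of the time in interdependent games that have one. Babichenko [Bab12] studies finite-memory rules and proves positive results for approximate equilibria and negative results for pure ones. Hart and Mas-Colell [HM06] reach approximate equilibria when players observe each other's actions. Recent last-iterate rates concern structured games, such as zero-sum and bilinear games under bandit feedback [CLWZ25, FMK+26, MZJ+26] and harmonic games [LBA+26].

**Independent Learning in Stochastic Games.** Bowling and Veloso [BV02] asked for rules that converge in self-play and learn a best response against stationary opponents. Guarantees of various strengths are known for zero-sum games [SZL+21, CLWZ23, Zha26], potential games [LOPP22], weakly acyclic games [AY17] and symmetric games [YAY23]. In general games, policy gradient converges locally near certain equilibria [GLMV22]. To our knowledge, no earlier completely uncoupled rule converges almost surely to an exact equilibrium in general-sum stochastic games.

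**Impossibility Results.** Deterministic dynamics whose state is the strategy profile cannot converge in all games [HM03, MPPS23]. Our rule is randomized and has unbounded memory, so these results do not apply. Computational and communication lower bounds [DGP09, HM10] indicate that no universal rule can be fast.

**Origins of the Techniques.** The recovery of unplayed feedback comes from [CLWZ25]. Our search combines regret testing [FY06] with moods as in [You09], and its analysis resembles the satisficing-path argument of [YAPY24]. Random payoff perturbation appears in [GL07], and following equilibria along a ray of action bonuses appears in [GW03]. The restricted strategy sets and the parametrization of the equilibrium graph are due to Kohlberg and Mertens [KM86]. Generic finiteness of stationary equilibria was studied in [HL00], and semialgebraic methods for refinements in [BZ94].

## 2 Preliminaries

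**Notations.** We write $\Delta^q$ for the probability simplex in $\mathbb R^q$. The norm $\|\cdot\|$ is the largest absolute value of a coordinate, and $\mathrm{dist}$ refers to this norm.

### 2.1 Games

A finite stochastic game $\mathcal G$ has players $[n]$, states $S$, action sets $A_i$ of size $d_i$, transitions $P(s'\mid s,a)$, mean rewards $r_i(s,a)\in[0,1]$ and discount factors $\gamma_i\in[0,1)$. Put $d=\max_i d_i$ and $m=|S|\sum_i d_i$.

**Assumption 1.** Draw an edge $s\to s'$ whenever $P(s'\mid s,a)>0$ for some action profile $a$. The resulting directed graph on $S$ is strongly connected.

**Example 1 (Normal-Form Games).** A normal-form game is the case $|S|=1$, in which Assumption 1 always holds.

**Example 2 (Irreducible Games).** Assumption 1 holds if every stationary profile induces an irreducible chain. It is weaker than this condition, because it allows a player to keep the play out of a state forever.

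**Stationary Equilibrium.** A policy of player $i$ is a point $x_i\in(\Delta^{d_i})^S$. Let $V_i(s;x)$ be her expected discounted reward from state $s$ under the profile $x$. We call $x$ a *stationary equilibrium* if
$$V_i(s;y_i,x_{-i})\le V_i(s;x)\qquad\text{for all } i,\ s,\ y_i .$$
History-dependent deviations are then unprofitable as well. Every finite discounted stochastic game has a stationary equilibrium [Fin64].

**Induced MDP.** Against $x_{-i}$, player $i$ faces a Markov decision process. We record it as the array
$$M_i(x_{-i})=\big(r_i(s,a_i,x_{-i}),\ P(s'\mid s,a_i,x_{-i})\big)_{s,a_i,s'},$$
where the opponents' actions are averaged out. Each entry is multilinear in the opponents' policies. An array of this shape is *valid* if its rewards lie in $[0,1]$ and its transition rows are probability vectors.

### 2.2 Learning Dynamics

In round $t$, all players see the state $s^t$. Player $i$ chooses a policy $x_i^t$ and privately draws $a_i^t\sim x_i^t(s^t)$. Given the past and $a^t$, the next state has law $P(\cdot\mid s^t,a^t)$, and player $i$ receives a reward in $[0,1]$ with mean $r_i(s^t,a^t)$.

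A rule is *completely uncoupled* if $x_i^t$ depends only on $S$, $A_i$, $\gamma_i$, the observed states, the player's own actions and rewards, and her private randomness.

### 2.3 Semialgebraic Sets

We use the following standard facts [BCR98, vdD98].

- **(S1)** Sets and functions defined by first-order formulas in polynomial inequalities are semialgebraic.
- **(S2)** A semialgebraic set is Lebesgue null if and only if it lies in the zero set of a nonzero polynomial. Boundaries of semialgebraic sets are null, and so are graphs and discontinuity sets of semialgebraic maps.
- **(S3)** Semialgebraic maps do not increase dimension. If a semialgebraic set $\Gamma\subseteq\mathbb R^q\times\mathbb R^{q'}$ has dimension at most $q$, then almost all of its fibers over $\mathbb R^q$ are finite.
- **(S4)** The finite members of a semialgebraic family have bounded cardinality. In particular, finiteness is a semialgebraic condition on the parameters.

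## 3 A Reduction for Multilinear Utilities

Suppose that the players currently use a profile $\bar x$, which we call the *anchor*. They want feedback about a distant profile $v$, and each of them knows only her own components of $\bar x$ and $v$. Consider
$$F(\alpha)=M_i\big(\bar x_{-i}+\alpha(v_{-i}-\bar x_{-i})\big).$$
With two players, $F$ is affine, so
$$F(1)=tF(1/t)-(t-1)F(0).$$
This is the identity behind A2L [CLWZ25]. With $n$ players, $F$ is a polynomial of degree at most $n-1$, and its values at $n$ points near zero still determine $F(1)$. The players do not know $n$, so they let the number of points grow.

> **Algorithm 1: $\mathrm{Probe}_k(\bar x_i,v_i)$, for player $i$.** Let $N=k^{7k}$.
>
> 1. For $j=0,\dots,k$, use the policy $\bar x_i+\frac{j}{k^2}(v_i-\bar x_i)$ for $k^2N$ rounds. For each pair $(s,a_i)$, let $\widehat M_{i,j}$ record the average reward and the next-state frequencies over the first $N$ visits in this block. Record zeros if there are fewer than $N$ visits.
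> 2. Return a valid array $\widehat M_i$ nearest to $\sum_{j=0}^k\lambda_j\widehat M_{i,j}$, where
> $$\lambda_j=\prod_{0\le l\le k,\ l\ne j}\frac{k^2-l}{j-l}.$$

**Theorem 1.** *Let $\mathcal G$ satisfy Assumption 1, and let $k$ be large enough in terms of $\mathcal G$. Suppose all players run $\mathrm{Probe}_k$ at the same time, and all action probabilities in $\bar x$ and $v$ are at least $1/\ln k$. Then every profile played is within $1/k$ of $\bar x$. Moreover, conditionally on any past, with probability at least $1-e^{-k^2}$,*
$$\|\widehat M_i-M_i(v_{-i})\|\le 3^{-k}\qquad\text{for all } i.$$

*Proof.* The first claim holds because $j/k^2\le 1/k$.

For $k\ge n-1$, Lagrange interpolation gives $F(1)=\sum_j\lambda_jF(j/k^2)$. The numerator of $\lambda_j$ is at most $k^{2k}$ and its denominator is a nonzero integer. Hence $\sum_j|\lambda_j|\le(k+1)k^{2k}$.

Fix a block $j$ and a pair $(s,a_i)$. Let $c$ be the smallest positive transition probability. By Assumption 1, in any window of $|S|$ rounds the pair is visited with conditional probability at least $(c/\ln^n k)^{|S|}\ge1/k$. The number of visits therefore dominates a binomial variable of mean at least $2N$. By the Chernoff bound, it is less than $N$ with probability at most $e^{-N/4}$.

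The opponents draw their actions independently of $a_i^t$. So at each visit, the reward and the next-state indicators have conditional means equal to the corresponding entries of $F(j/k^2)$. By Azuma's inequality, an average over the first $N$ visits errs by more than $k^{-3k}$ with probability at most $2e^{-k^k/2}$.

There are $O(k)$ entries over all players and blocks. Thus, except with probability $e^{-k^2}$, all of them are accurate to $k^{-3k}$. The extrapolated array then has error at most $(k+1)k^{-k}$. Since $F(1)$ is valid, passing to a nearest valid array at most doubles the error. Finally, $2(k+1)k^{-k}\le3^{-k}$ for large $k$. ∎

**Comparison with [CLWZ25].** In A2L, the anchor is the running average of the inner iterates. This works in zero-sum games, where the average approaches equilibrium. In a general game, even an average of equilibria need not be an equilibrium. We keep the recovery of unplayed feedback and choose the anchor in a different way.

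## 4 Learning in Stochastic Games with Bandit Feedback

Theorem 1 lets the players examine any profile while staying near the anchor. They still have to find equilibria and settle on one of them, although no player sees the others' components.

**Perturbed Games.** At the start, player $i$ privately draws $\xi_i$ uniformly from $[0,1]^{S\times A_i}$. For $\tau\in(0,1)$, let $K_i(\tau)\subseteq\Delta^{d_i}$ be the convex hull of all permutations of the vector
$$\frac{(1,\tau,\dots,\tau^{d_i-1})}{1+\tau+\dots+\tau^{d_i-1}}.$$
Put $X_i(\tau)=K_i(\tau)^S$ and $X(\tau)=\prod_iX_i(\tau)$.

For $z=(\tau,\beta)$ with $\beta\in[0,1]$, the game $\mathcal G(z)$ restricts player $i$ to $X_i(\tau)$ and adds the bonus $\beta\xi_i(s,a_i)$ to her reward. Write $V_i^z$ for its values, and define
$$g_i(z,x)=\max_{s}\ \max_{y_i\in X_i(\tau)}\big(V_i^z(s;y_i,x_{-i})-V_i^z(s;x)\big),\qquad g=\max_ig_i .$$
Let $E(z)=\{x\in X(\tau):g(z,x)=0\}$. Treating the vertices of $K_i(\tau)$ as actions shows that $E(z)\neq\emptyset$, by [Fin64]. The same argument applies to the game among any subset of the players when the other policies are held fixed.

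The gap $g_i$ depends on the opponents only through $M_i(x_{-i})$, so player $i$ can estimate it by substituting $\widehat M_i$. Discounted values are smooth functions on the compact convex set of valid arrays, policies and bonuses. Hence there is $L\ge1$, depending only on $\mathcal G$, such that
$$g_i\text{ is $L$-Lipschitz in each of } x,\ \beta \text{ and the induced MDP, uniformly in } \tau \text{ and } \xi. \tag{1}$$

**Algorithm Design.** Let $\phi(u)=1/(1+\ln(1/u))$. Stage $k\ge2$ uses the parameters
$$\varepsilon_k=1/k,\qquad\theta_k=\phi(\varepsilon_k),\qquad\beta_k=\phi(\theta_k),\qquad\tau_k=\phi(\beta_k),\qquad z_k=(\tau_k,\beta_k).$$
They satisfy $\varepsilon_k<\theta_k<\beta_k<\tau_k<1$, and all of them tend to zero. Each is eventually smaller than every fixed power of the next.

> **Algorithm 2: $\mathrm{Search}_k(v_i,\text{mood},\varepsilon)$, for player $i$ with anchor $\bar x_i^{k-1}$.**
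>
> For $h=1,\dots,2^k$:
> 1. If the mood is *restless*, redraw $v_i$ uniformly from $X_i(\tau_k)$.
> 2. Run $\mathrm{Probe}_k(\bar x_i^{k-1},v_i)$, and use its output to compute an estimate $\hat g_i$ of $g_i(z_k,v)$.
> 3. If $\hat g_i>\varepsilon(1+h2^{-k})$, the player *fails* and becomes restless. Otherwise she *passes*. A restless player who passes becomes *calm* with probability $1/2$.
>
> Return $v_i$.

> **Algorithm 3: the learning rule, for player $i$.**
>
> Draw $\xi_i$, and let $\bar x_i^1$ be the uniform policy. For $k=2,3,\dots$:
> 1. *List.* Run $\mathrm{Search}_k(\cdot,\text{restless},\varepsilon_k)$ a total of $2^k$ times, and keep the outputs.
> 2. *Match.* Let $y_i$ be an output nearest to $\bar x_i^{k-1}$.
> 3. *Repair.* Set $\bar x_i^k=\mathrm{Search}_k(y_i,\text{calm},\theta_k)$.

Every duration depends on $k$ alone, so the players stay synchronized. The rule is completely uncoupled.

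**Theorem 2.** *Let $\mathcal G$ be any finite discounted stochastic game satisfying Assumption 1. If all players follow Algorithm 3, then with probability one the played profiles $x^t$ converge to a stationary equilibrium of $\mathcal G$.*

Players who use fixed stationary policies can be absorbed into the rewards and transitions. This gives the best-response property requested in [BV02].

**Corollary 1.** *Suppose some players use fixed stationary policies and the rest follow Algorithm 3. If the game induced on the learners satisfies Assumption 1, their policies converge almost surely to a stationary equilibrium of that game. In particular, a single learner converges to a best response.*

**Technical highlight.** Finding better and better approximate equilibria gives convergence only to the equilibrium *set*. Convergence to a point is harder, because influence can be one-way. A player who is indifferent in the limit may be pushed back and forth forever by the small adjustments of an opponent whom she cannot affect.

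The private bonuses remove this difficulty. For almost every $\xi$, the equilibria of $\mathcal G(z_k)$ eventually form finitely many convergent branches. On any two branches, a given player's components are either equal or much farther apart than all search errors. Each player can therefore follow the current branch by looking only at her own component. The repair step puts the players on a common branch, and eventually it changes nothing. The full proof is in Appendices A–C.

**Discussion on Limitations.** Theorem 2 establishes possibility and does not give a practical algorithm. The equilibrium gap that the proof guarantees in stage $k$ is $O(\tau_k)$, an iterated logarithm of time, and it applies only after a random, game-dependent stage. The rule also needs a common starting round and unbounded memory.

## 5 Learning in Normal-Form Games with Bandit Feedback

Now let $|S|=1$. A fully mixed profile $x$ is *$\tau$-proper* if
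$$r_i(a,x_{-i})<r_i(a',x_{-i})\quad\Longrightarrow\quad x_i(a)\le\tau\,x_i(a')$$
for all $i,a,a'$. A *proper equilibrium* is a limit of $\tau$-proper profiles as $\tau\to0$ [Mye78].

**Theorem 3.** *In every finite normal-form game, Algorithm 3 converges almost surely to a proper equilibrium.*

A proper equilibrium induces a sequential equilibrium outcome in every finite extensive-form game with perfect recall that has the given normal form [vD84, KM86]. Hence, if players repeatedly choose complete plans in such a game and see only their own payoffs, the distribution of outcomes converges to that of a sequential equilibrium. Theorem 3 is proved in Appendix D.

**Robustness against Adversaries.** Suppose an adaptive adversary chooses reward vectors $u^t\in[0,1]^{d_i}$, and the player observes $u^t(a^t_i)$. Her regret is
$$\mathrm{Reg}(T)=\max_a\sum_{t\le T}\big(u^t(a)-u^t(a^t_i)\big).$$
We can control it by inserting monitored blocks between the stages.

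**Theorem 4.** *There is a completely uncoupled rule for normal-form games with the following two properties.*

1. *Against every adversary, $\limsup_T\mathrm{Reg}(T)/T\le0$ almost surely.*
2. *In self-play in every finite game, $x^t$ converges almost surely to a proper equilibrium.*

The construction and the proof are in Appendix E.

## 6 Conclusion

Recovering unplayed feedback needs only polynomial dependence on the opponents' strategies. With this observation, a search for equilibria can run behind a convergent sequence of plays. The resulting payoff-based rule reaches a Nash equilibrium in every finite normal-form game and in every discounted stochastic game with mutually reachable states. Natural next questions are the best possible last-iterate rate for games of a given size, and whether the common starting round can be dropped.

## A Equilibria of the Perturbed Games

Throughout the appendices, "eventually" means for all $k$ above a threshold that may depend on $\mathcal G$ and $\xi$.

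### A.1 Separated Scales

**Lemma 1.** *Let $w_k\in\mathbb R^q$ consist of the first $q\le3$ entries of $(\tau_k,\beta_k,\theta_k)$, and let $w_{k,q}$ be its last entry.*

*(a) A semialgebraic set either eventually contains $w_k$ or eventually omits it. A null semialgebraic set eventually omits it.*

*(b) If $\Phi$ is a semialgebraic function and $\Phi(w_k)>0$ eventually, then there is an integer $J\ge1$ with $\Phi(w_k)\ge w_{k,q}^J$ eventually.*

*Proof.* Let $p$ be a nonzero polynomial. Among its monomials, choose the one with the least exponent of the last variable, breaking ties by the preceding variables in reverse order. We have $w_{k,1}\to0$, and each later entry is eventually below every power of the earlier ones. So the ratio of any other monomial to the chosen one tends to zero along $w_k$. Thus $p(w_k)$ eventually has a constant nonzero sign, and $|p(w_k)|\ge w_{k,q}^{J}$ for some $J$.

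A semialgebraic set is a Boolean combination of sign conditions. Together with (S2), this proves (a).

For (b), fact (S2) gives polynomials $p_j$, not all zero, with $\sum_jp_j(w)\Phi(w)^j=0$. Where $\Phi>0$ we may divide by a power of $\Phi$, so assume $p_0\not\equiv0$. The $p_j$ are bounded on $[0,1]^q$. Hence, whenever $0<\Phi(w_k)\le1$, we have $|p_0(w_k)|\le C\,\Phi(w_k)$ for a constant $C$. The lower bound on $|p_0(w_k)|$ finishes the proof. ∎

### A.2 Finiteness

**Lemma 2.** *For almost every $\xi$, the set $E(z_k)$ is eventually finite.*

*Proof.* Fix $\tau$, and allow an arbitrary bonus vector $b\in\mathbb R^m$ in place of $\beta\xi$. Let $\Gamma$ be the semialgebraic set of pairs $(b,x)$ such that $x$ is an equilibrium of the restricted game with bonus $b$. For such a pair, let $V_i$ be the values and put
$$Q_i(s,a)=r_i(s,a,x_{-i})+b_i(s,a)+\gamma_i\sum_{s'}P(s'\mid s,a,x_{-i})V_i(s'). \tag{2}$$
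By Bellman optimality, $x_i(s)$ maximizes $\langle Q_i(s,\cdot),\cdot\rangle$ over $K_i(\tau)$. Equivalently, $x_i(s)$ is the Euclidean projection onto $K_i(\tau)$ of
$$\zeta_i(s)=x_i(s)+Q_i(s,\cdot).$$

The vector $\zeta\in\mathbb R^m$ therefore determines $x$. It then determines $Q=\zeta-x$, the values $V_i(s)=\langle x_i(s),Q_i(s,\cdot)\rangle$, and finally $b$ through (2). All these maps are semialgebraic. By (S3), $\dim\Gamma\le m$, and almost every $b$ has finitely many equilibria.

Thus, for each $z\in(0,1)^2$, the set $E(z)$ is finite for almost every $\xi$. The set of pairs $(z,\xi)$ for which it is infinite is semialgebraic by (S4). By Fubini's theorem, for almost every $\xi$ the set of such $z$ is null. Now apply Lemma 1(a). ∎

### A.3 Branches

Fix a $\xi$ as in Lemma 2. For $\rho>0$, define
$$\omega(z,\rho)=\min\Big(\{1\}\cup\{g(z,x):x\in X(\tau),\ \mathrm{dist}(x,E(z))\ge\rho\}\Big).$$
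This function is semialgebraic. It is positive because $g(z,\cdot)$ is continuous and $X(\tau)$ is compact.

**Lemma 3.** *There are an integer $R\ge1$, profiles $e_1^k,\dots,e_R^k$ and numbers $\rho_k\to0$ such that each sequence $(e_l^k)_k$ converges and, eventually:*

*(a) $E(z_k)=\{e_1^k,\dots,e_R^k\}$.*

*(b) $\theta_k\le\rho_k$, $\ \rho_{k-1}\le2\rho_k$, and $\|e_l^k-e_l^{k-1}\|\le\rho_k$ for all $l$.*

*(c) For all $i,l,l'$, either $e^k_{l,i}=e^k_{l',i}$ or $\|e^k_{l,i}-e^k_{l',i}\|>8\rho_k$.*

*(d) For every $x\in X(\tau_k)$,*
$$g(z_k,x)\le3\theta_k\ \Longrightarrow\ \mathrm{dist}(x,E(z_k))\le\rho_k,$$
$$g(z_k,x)\le3\varepsilon_k\ \Longrightarrow\ \mathrm{dist}(x,E(z_k))\le\frac{\theta_k}{2L}.$$

*Proof.* By (S4), Lemma 2 and Lemma 1(a), the cardinality $|E(z_k)|$ is eventually a constant $R\ge1$. On the semialgebraic set $U=\{z\in(0,1)^2:|E(z)|=R\}$, list the equilibria in lexicographic order as $e_1(z),\dots,e_R(z)$. These maps are semialgebraic. Setting $e_l^k=e_l(z_k)$ gives (a).

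For each coordinate of $e_l$ and each rational $c$, Lemma 1(a) shows that this coordinate of $e_l^k$ is eventually above $c$ or eventually at most $c$. The sequence is bounded, so it converges.

Let $\Delta(z)$ be the smallest positive number among $1$ and the distances $\|e_{l,i}(z)-e_{l',i}(z)\|$. By Lemma 1(b), $\Delta(z_k)\ge\beta_k^J$ eventually, for some $J$. Set $\rho_k=\beta_k^{J+1}$. This gives (c). It also gives the first two inequalities in (b), because $\beta_{k-1}/\beta_k\to1$.

By (S2) and Lemma 1(a), $z_k$ is eventually an interior point of $U$ at which every $e_l$ is continuous. At such a point $z=(\tau,\beta)$, let $\delta(z)$ be the supremum of the $\delta\in(0,1]$ for which
$$\|z'-z\|<\delta\quad\Longrightarrow\quad z'\in U\ \text{ and }\ \max_l\|e_l(z')-e_l(z)\|\le\beta^{J+1}.$$
This function is positive and semialgebraic. By Lemma 1(b), $\delta(z_k)$ is at least a fixed power of $\beta_k$, so it eventually exceeds $1/(k-1)$.

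On the other hand, the maps $u\mapsto1+\ln u$ and $u\mapsto1/u$ are $1$-Lipschitz on $[1,\infty)$. Hence
$$\|z_k-z_{k-1}\|\le\ln k-\ln(k-1)\le\frac1{k-1},$$
which completes (b).

Finally, Lemma 1(b) gives exponents $J',J''$ such that, eventually,
$$\omega(z_k,\beta_k^{J+1})\ge\beta_k^{J'}>3\theta_k,\qquad \omega\big(z_k,\theta_k/(2L)\big)\ge\theta_k^{J''}>3\varepsilon_k .$$
This is (d). ∎

## B Analysis of the Search

Call stage $k$ *good* if the following three conditions hold.

- **(G1)** Every search, with its tolerance $\varepsilon\in\{\varepsilon_k,\theta_k\}$, returns a profile $v$ with $g(z_k,v)\le3\varepsilon$.
- **(G2)** For every $e\in E(z_k)$, some search in the list step returns a profile within $\varepsilon_k/(2L)$ of $e$.
- **(G3)** If the matched profile $y$ satisfies $g(z_k,y)\le\theta_k/2$, then $\bar x^k=y$.

**Lemma 4.** *Given $\xi$ as in Lemma 2, almost surely all but finitely many stages are good.*

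*Proof.* We show that the probabilities of not being good are summable, and then apply the Borel–Cantelli lemma.

**Estimation errors.** All action probabilities in $\bar x^{k-1}$ and in $X(\tau_k)$ are at least $\tau_k^d/d$, which eventually exceeds $1/\ln k$. So Theorem 1 applies to each of the at most $2\cdot4^k$ probes in the stage. By (1), except with probability $2\cdot4^ke^{-k^2}$, every estimate satisfies
$$|\hat g_i-g_i(z_k,v)|\le L3^{-k}\le\varepsilon_k2^{-k-1}. \tag{3}$$

Consider the modified stage in which any estimate violating (3) is replaced by the true gap. It coincides with the actual stage outside this exceptional event. We may therefore assume that (3) always holds, while the redraws and coin tosses remain independent of the past.

**Halting.** Fix a search with tolerance $\varepsilon\ge\varepsilon_k$. Call a step *halting* if all players are calm at its end. All of them then passed in that step, and nobody redraws in the next one. By (3), each estimate can rise by at most $\varepsilon2^{-k}$, which is exactly the increase in the threshold. So the next step is also halting.

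By induction, the profile never changes again, and its gap is at most $2\varepsilon+\varepsilon2^{-k-1}\le3\varepsilon$. Also by (3), a player whose true gap is at most $\varepsilon/2$ always passes. This proves (G3).

**Progress.** Let $D$ be the set of restless players at the start of a step. We claim that, with conditional probability at least
$$p=2^{-n}(2Lk)^{-m},$$
the step either halts or ends with a restless set strictly containing $D$.

If $D=\emptyset$, this happens with certainty. Otherwise, let $w_D$ be an equilibrium of $\mathcal G(z_k)$ among the players in $D$, with the other players fixed at their current $v_j$. Put $\eta=\varepsilon_k/(2L)$.

For $i\in D$, the set $w_i+\eta(X_i(\tau_k)-w_i)$ lies in $X_i(\tau_k)$, is within $\eta$ of $w_i$, and has uniform probability at least $\eta^{|S|d_i}$. Thus all redraws land within $\eta$ of $w_D$ with probability at least $\eta^m$. In that case, (1) shows that every player in $D$ has gap at most $\varepsilon_k/2$ and passes. There are two cases.

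- If all other players pass, then with probability $2^{-|D|}$ all of $D$ become calm, and the step halts.
- If some other player fails, then with probability $2^{-|D|}$ all of $D$ stay restless, and the restless set grows.

This proves the claim.

The restless set cannot grow $n+1$ times in a row. Hence any $n+1$ consecutive steps contain a halting step with conditional probability at least $p^{n+1}$. So (G1) fails with probability at most
$$(2^k+1)\exp\big(-p^{n+1}\lfloor2^k/(n+1)\rfloor\big).$$

**Coverage.** Fix $e\in E(z_k)$. A search in the list step starts with all players restless. By the same calculation, its first step halts within $\eta$ of $e$ with conditional probability at least $p$. So (G2) fails with probability at most $R\exp(-p2^k)$.

Since $1/p$ is polynomial in $k$, all these bounds are summable. ∎

## C Proof of Theorem 2

Fix $\xi$ as in Lemma 2. Almost surely, there is $k_0$ such that every stage $k\ge k_0$ is good and satisfies the conclusions of Lemma 3.

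**The anchors follow one branch.** By (G1) and Lemma 3(d), there is an index $l$ with $\|\bar x^{k_0}-e_l^{k_0}\|\le\rho_{k_0}$. We prove by induction that, for this same $l$,
$$\|\bar x^k-e_l^k\|\le\rho_k\qquad\text{for all }k\ge k_0. \tag{4}$$

Suppose (4) holds for $k-1$. By Lemma 3(b),
$$\|\bar x^{k-1}-e_l^k\|\le\rho_{k-1}+\rho_k\le3\rho_k .$$
Fix a player $i$. By (G2), her list contains a policy within $\rho_k$ of $e^k_{l,i}$. Her nearest output therefore satisfies $\|y_i-\bar x_i^{k-1}\|\le4\rho_k$.

By (G1) and Lemma 3(d), $y_i$ is within $\theta_k/(2L)\le\rho_k$ of $e^k_{l',i}$ for some $l'$, which may depend on $i$. Then
$$\|e^k_{l',i}-e^k_{l,i}\|\le\rho_k+4\rho_k+3\rho_k=8\rho_k,$$
and Lemma 3(c) forces $e^k_{l',i}=e^k_{l,i}$.

This holds for every player, so $\|y-e_l^k\|\le\theta_k/(2L)$. By (1), $g(z_k,y)\le\theta_k/2$. By (G3), $\bar x^k=y$, which proves (4).

**The played profiles converge.** Let $x^*=\lim_ke_l^k$. By (4), $\bar x^k\to x^*$. Every profile played in stage $k$ is within $1/k$ of $\bar x^{k-1}$. Hence $x^t\to x^*$.

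**The limit is an equilibrium.** Each pure action is within $\tau$ of a vertex of $K_i(\tau)$, so every policy of player $i$ is within $\tau_k$ of $X_i(\tau_k)$. The bonuses are at most $\beta_k\le\tau_k$, and $g(z_k,\bar x^k)\le3\theta_k\le3\tau_k$ by (G1). Since values are Lipschitz in policies and rewards,
$$\max_{i,\,s,\,y_i}\big(V_i(s;y_i,\bar x^k_{-i})-V_i(s;\bar x^k)\big)=O(\tau_k), \tag{5}$$
where $y_i$ ranges over all policies of player $i$. Letting $k\to\infty$ shows that $x^*$ is a stationary equilibrium of $\mathcal G$. ∎

## D Proof of Theorem 3

Let $|S|=1$ and $x\in E(\tau,0)$. We first check that $x$ is $\tau$-proper. It is fully mixed, and each $x_i$ is a convex combination of vertices of $K_i(\tau)$ that maximize the expected reward against $x_{-i}$.

Suppose $r_i(a,x_{-i})<r_i(a',x_{-i})$. A maximizing vertex $v$ must have $v(a)<v(a')$, since otherwise swapping the two weights would increase the reward. Hence $v(a)\le\tau v(a')$. This inequality passes to convex combinations, so $x$ is $\tau$-proper.

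Now fix $\rho>0$. By Lemma 1(b), $\omega((\tau_k,0),\rho)\ge\tau_k^J$ eventually, for some $J$. By (1),
$$g\big((\tau_k,0),e_l^k\big)\le L\beta_k<\tau_k^J$$
eventually. Thus $\mathrm{dist}(e_l^k,E(\tau_k,0))<\rho$ eventually. Since $\rho$ was arbitrary, $x^*=\lim_k e_l^k$ is a limit of $\tau_k$-proper profiles. ∎

## E Proof of Theorem 4

We use the algorithm Exp3.P [ACFS02; BC12, Chapter 3]. Over $T$ rounds against an adaptive adversary, it has regret $O(\sqrt{dT}\log(dT))$ with probability at least $1-1/T$.

**The rule.** Stage $k$ of Algorithm 3 lasts
$$T_k=(2^k+1)\,2^k\,(k+1)\,k^{7k+2}$$
rounds. After it, insert $\lceil kT_{k+1}/T_k\rceil=O(k^8)$ blocks of $T_k$ rounds each. In a *monitored* block, player $i$ uses
$$\tilde x_i=(1-1/k)\,\bar x_i^k+\tfrac1k\,\mathrm{Uniform}(A_i).$$
From her rewards $r^t$ in the block, she computes
$$\widehat{\mathrm{Reg}}=\max_a\frac1{T_k}\sum_t\Big(\frac{\mathbf 1[a_i^t=a]}{\tilde x_i(a)}-1\Big)r^t .$$
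She uses monitored blocks until one of them gives $\widehat{\mathrm{Reg}}>\sqrt{\tau_k}$. In each remaining block before stage $k+1$, she then runs a fresh copy of Exp3.P. Observations from the inserted blocks are never used by Algorithm 3.

The summands above are bounded by $kd$ in absolute value. So Azuma's inequality bounds the probability of each deviation of size $1/k$ used below by $2\exp(-T_k/(8k^4d^2))$. These probabilities, and the failure probabilities $1/T_k$ of Exp3.P, are summable over all actions and blocks.

**Against an adversary.** The quantity $\mathbf 1[a_i^t=a]\,r^t/\tilde x_i(a)$ is a conditionally unbiased estimate of $u^t(a)$. Almost surely, for all large $k$, every monitored block therefore has average regret at most $\widehat{\mathrm{Reg}}+1/k$, and every Exp3.P block has average regret at most $1/k$. So each completed block has average regret at most $\sqrt{\tau_k}+1/k$, except for the block that triggers a switch.

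Consider a time $T$ in stage $k$ or in the blocks that follow it. The stages, the triggering blocks and the current unfinished block occupy at most
$$2\sum_{j\le k}T_j+T_k\le5T_k$$
rounds. The blocks after stage $k-1$ ensure that $T\ge(k-1)T_k$. Regret is subadditive over consecutive intervals, so $\limsup_T\mathrm{Reg}(T)/T\le0$.

**In self-play.** The inserted blocks do not affect the anchors, so Appendices B–D still apply. By (5), the profile $\tilde x$ is an $O(\tau_k)$-approximate Nash equilibrium for all large $k$.

As long as nobody has switched, each summand in $\widehat{\mathrm{Reg}}$ has conditional mean
$$r_i(a,\tilde x_{-i})-r_i(\tilde x)\le O(\tau_k).$$
Almost surely, for all large $k$, every block then has $\widehat{\mathrm{Reg}}\le O(\tau_k)+1/k<\sqrt{\tau_k}$, and nobody switches. The profiles played in the inserted blocks are thus eventually within $1/k$ of $\bar x^k$. The whole sequence $x^t$ converges to the proper equilibrium $x^*$. ∎
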